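\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Enveloping algebras in small characteristic]{The isomorphism problem for
enveloping algebras of metabelian and four-dimensional solvable Lie algebras in
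small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isomorphisms between universal enveloping algebras without assuming
that the characteristic is zero or large. Over an infinite field of any
characteristic other than two, we prove that the associative algebra $U(L)$ of a
finite-dimensional metabelian Lie algebra $L$ determines the Hopf algebra
$U(L)$. This describes all Lie algebras that share their enveloping algebra with
$L$. We also solve the isomorphism problem for solvable Lie algebras of
dimension at most four over every field of positive characteristic, and thereby
disprove a conjecture of Vilca Rodr\'\i guez, Schneider and Usefi. An example in
characteristic two shows that the Hopf algebra is not determined for solvable
Lie algebras in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ and $H$ be finite-dimensional Lie algebras over a field $\F$ of
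characteristic $p\geq0$. The isomorphism problem asks how $L$ and $H$ are
related when their universal enveloping algebras $U(L)$ and $U(H)$ are
isomorphic as associative algebras. It is known that $L\cong H$ if $\dim L\leq3$
and $p\neq2$ \cite{Mal,CKL}, and if $L$ is nilpotent and $p=0$ \cite{CPRW}.
Vilca Rodr\'\i guez, Schneider and Usefi reached the same conclusion for
metabelian Lie algebras with $\dim L/L'=1$ \cite[Corollary~3.1]{VSU}, and for
solvable Lie algebras of dimension at most four with $p=0$
\cite[Theorem~1.3]{VSU}. They conjectured that the latter result persists in
positive characteristic.

For $p>0$ one cannot expect $L\cong H$ in general. Adding $p$-th powers to some
basis elements of $L$ may produce a different Lie subalgebra of $U(L)$ with the
same enveloping algebra. This device was used by Riley and Usefi \cite{RU},
Schneider and Usefi \cite{SU} and Topley \cite{Top}, and it yields metabelian
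examples for every $p$. The isomorphisms it produces respect the
comultiplication. The natural question in arbitrary characteristic is therefore
whether the algebra $U(L)$ determines the \emph{Hopf algebra} $U(L)$. For $p=0$
this is the original problem. We refer to \cite{Survey} for a survey, and to
\cite{GM} for the recent negative solution of the problem for restricted
enveloping algebras.

Whitcomb \cite{Whit} showed that a finite metabelian group is determined by its
integral group ring. Our main result, proved in Sections~\ref{sec:terms}
and~\ref{sec:main}, is a counterpart for Lie algebras. It places no condition on
$\dim L/L'$, and it assumes no relation between $p$ and $\dim L$.

\begin{theorem}\label{th:meta}
Let $L$ and $H$ be finite-dimensional Lie algebras over a field $\F$ of
characteristic different from two. Suppose that $L$ is metabelian and that
$U(L)\cong U(H)$ as associative algebras.
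\begin{enumerate}
\item If $\F$ is infinite, then $U(L)\cong U(H)$ as Hopf algebras.
\item If $\F$ is finite, then $U(L\oplus A)\cong U(H\oplus A)$ as Hopf algebras,
where $A$ is the abelian Lie algebra of dimension $\dim L/L'$.
\end{enumerate}
\end{theorem}

In case (1), the possible algebras $H$ are thus exactly the subalgebras of $U(L)$
listed in Lemma~\ref{lem:subst}. For $p=0$ the conclusion is $L\cong H$. The
argument of \cite{VSU} rests on the fact that the automorphisms of a polynomial
ring in one variable are affine, which fails for several variables. We compare
instead the two commutativity constraints that $L$ and $H$ impose on the
commutator ideal. This restricts the non-linear terms of an isomorphism so much
that they become central in a suitable quotient of $U(L)$.

In Section~\ref{sec:example} we show that the general question has a negative
answer.

\begin{theorem}\label{th:example}
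Over every field of characteristic two there are $15$-dimensional solvable Lie
algebras whose universal enveloping algebras are isomorphic as associative
algebras but not as Hopf algebras.
\end{theorem}

In dimension four we obtain a complete answer over all fields. Let $p>0$ and let
$C$ be a two-dimensional commutative associative unital $\F$-algebra. For a
subspace $A\subseteq C$, let $C\rtimes A$ be the semidirect sum of the abelian
Lie algebras $C$ and $A$, with $A$ acting by multiplication. Let $\mathcal F(C)$
be the family that consists of
\[
C\rtimes C\qquad\text{and}\qquad (C\rtimes\F x)\oplus\F\quad
(x\in C,\ x^p\notin\F x).
\]
For $p=2$ and $a\in\F^\times$, let $\mathcal G(a)$ be the family of Lie algebras
$S_{a,b}$, $b\in\F$, with basis $t,y,v,w$ and products
\[
[t,y]=y,\quad [t,v]=bv,\quad [t,w]=(b+1)w,\quad [y,v]=w,\quad [y,w]=av,\quad
[v,w]=0.
\]

\begin{theorem}\label{th:four}
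For solvable Lie algebras $L$ and $H$ of dimension at most four over a field of
characteristic $p>0$, the following are equivalent.
\begin{enumerate}
\item $U(L)\cong U(H)$ as associative algebras.
\item $U(L)\cong U(H)$ as Hopf algebras.
\item Either $L\cong H$, or $L$ and $H$ are isomorphic to members of one family
$\mathcal F(C)$, or $p=2$ and they are isomorphic to members of one family
$\mathcal G(a)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:four}, and it does not use the
classification tables. We deduce that each of the three assertions of
\cite[Conjecture~6.2]{VSU} has counterexamples. We have not been able to extend
Theorem~\ref{th:meta}(1) to characteristic two or to finite fields in dimensions
above four; see Conjecture~\ref{conj}.

\section{Preliminaries}

We write $\omega(L)$ for the augmentation ideal of $U(L)$. If $M$ is an abelian
ideal of $L$, then the Poincar\'e--Birkhoff--Witt (PBW) theorem identifies the
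left module $MU(L)/M\omega(L)$ with the adjoint module $M$. Parts (1) and (2) of
the next lemma are collected in \cite[Section~2]{VSU} and largely come from
\cite{RU}. Part (3) is \cite[Corollary~3.1]{VSU}.

\begin{lemma}\label{lem:known}
Let $L$ and $H$ be finite-dimensional Lie algebras with $U(L)\cong U(H)$.
\begin{enumerate}
\item We have $\dim L=\dim H$ and $\dim L'=\dim H'$. If $L$ is metabelian or
nilpotent, then $H$ has the same property.
\item Every isomorphism maps $L'U(L)$ onto $H'U(H)$, and some isomorphism maps
$\omega(L)$ onto $\omega(H)$.
\item If $\dim L/L'=1$, then $L/L''\cong H/H''$.
\end{enumerate}
\end{lemma}

Let $\widehat L$ be the Lie algebra of primitive elements of $U(L)$. If $p=0$,
then $\widehat L=L$. If $p>0$, then the powers $x^{p^j}$, with $j\geq0$ and $x$ in
a basis of $L$, form a basis of $\widehat L$, and $U(L)$ is the restricted
enveloping algebra $u(\widehat L)$; see \cite{SF}. In both cases
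$[\widehat L,\widehat L]=L'$. The center $Z(\widehat L)$ is the kernel of
$\ad:\widehat L\to\End(L)$, so it has finite codimension.

Put $R=U(L/L')$ and $r=\dim L/L'$, and let $P$ be the space of primitive elements
of $R$. For $p>0$ let $\Lambda=\F[\varphi]$ be the skew polynomial ring with
$\varphi c=c^p\varphi$, acting on $P$ by $\varphi x=x^p$. For $p=0$ let
$\Lambda=\F$. Then $P$ is a free $\Lambda$-module on any basis of $L/L'$. The
following lemma is the general form of the substitutions in \cite{RU,SU,Top}.

\begin{lemma}\label{lem:subst}
The Hopf algebras $U(L)$ and $U(H)$ are isomorphic if and only if $H$ is
isomorphic to a subalgebra $L_1=L'+\langle u_1,\dots,u_r\rangle$ of $\widehat L$,
where the images of $u_1,\dots,u_r$ form a $\Lambda$-basis of $P$.
\end{lemma}

\begin{proof}
We may assume that $p>0$. The kernel of $\widehat L\to P$ is spanned by the powers
$m^{p^j}$ with $m$ in a basis of $L'$. These powers and the $u_i^{p^j}$ therefore
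form a basis of $\widehat L$. Hence the Hopf algebra map $U(L_1)\to U(L)$ is
bijective on primitive elements, and so it is an isomorphism. Conversely, a Hopf
algebra isomorphism identifies $\widehat H$ with $\widehat L$, $H'$ with $L'$, and
a basis of $H/H'$ with a $\Lambda$-basis of $P$.
\end{proof}

Let $B$ be an $\F$-basis of $P$. A \emph{monomial} will mean a product of elements
of $B$ in which, if $p>0$, all exponents are less than $p$. The monomials form a
basis of $R$. The dual $R^*$ is a commutative algebra under convolution, and it
acts on $R$ by $\partial_\xi=(\xi\otimes1)\Delta$. For $e\in B$, let $e^*\in R^*$
take the coefficient of the monomial $e$. Then $\partial_e:=\partial_{e^*}$ acts
on monomials as the formal partial derivative. Write $f(0)$ for the augmentation
of $f\in R$. The \emph{reduced coefficients} of an $R$-module $V$ are the
functionals $f\mapsto\chi((f-f(0))v)$ with $v\in V$ and $\chi\in V^*$.

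\begin{lemma}\label{lem:coeff}
Let $V$ be a finite-dimensional $R$-module such that $\{x\in P\mid xV=0\}$ is
spanned by a subset of $B$. If $e\in B$ and $eV\neq0$, then $e^*$ lies in the ideal
of $R^*$ generated by the reduced coefficients of $V$.
\end{lemma}

\begin{proof}
The elements of $B$ that do not annihilate $V$ are linearly independent as
operators on $V$; call them $e_1,\dots,e_n$. Consider the functionals that vanish
on every monomial involving some other element of $B$. They form the local algebra
$\F[e_1^*,\dots,e_n^*]/((e_i^*)^p)$, or $\F[[e_1^*,\dots,e_n^*]]$ if $p=0$. The
reduced coefficients lie in its maximal ideal. By the linear independence, their
linear parts span $\langle e_1^*,\dots,e_n^*\rangle$. By Nakayama's lemma they
generate the maximal ideal.
\end{proof}

We shall also need to lift generators of a quotient of $P$ to a basis of $P$.

\begin{lemma}\label{lem:lift}
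Let $p>0$, let $P_1$ be a $\Lambda$-submodule of finite codimension in $P$, and
suppose that $y_1,\dots,y_r$ generate $P$ modulo $P_1$.
\begin{enumerate}
\item If $\F$ is infinite and $r\geq2$, then $P$ has a $\Lambda$-basis congruent
to $(y_1,\dots,y_r)$ modulo $P_1$.
\item For every $\F$, the module $P\oplus\Lambda^r$ has a basis congruent to
$(y_1,\dots,y_r,0,\dots,0)$ modulo $P_1\oplus\Lambda^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\fp=\Lambda\varphi$, which is a two-sided ideal. We first show that
$\GL_r(\Lambda)\to\GL_r(\Lambda/\fp^n)$ is onto for all $n$. Fix $j\geq1$ and put
$q=p^j$. Let $S$ be the additive group of those matrices $X$ over $\F$ for which
$1+X\varphi^j$ is congruent modulo $\fp^{j+1}$ to an invertible matrix over
$\Lambda$. It suffices to show that $S$ contains all matrices. It contains
$bE_{ik}$ for $i\neq k$ and $b\in\F$. Conjugating $1+bE_{12}\varphi^j$ by
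$1+cE_{21}$ shows that
\[
b(E_{12}+cE_{22}-c^qE_{11}-c^{q+1}E_{21})\in S .
\]
Thus $b(cE_{22}-c^qE_{11})\in S$. Replacing $(b,c)$ by $(bc,1)$ and subtracting
gives $b(c-c^q)E_{11}\in S$. As $\F$ is infinite, $\F E_{11}\subseteq S$, and
likewise for the other diagonal entries.

Choose $n\geq1$ such that $Q=\fp^n(P/P_1)$ satisfies $\fp Q=Q$. After changing the
$y_i$ modulo $P_1$, we may assume that they form an $\F$-basis of $P/\fp P$. By the
previous paragraph, $P$ has a basis $(x_i)$ with $x_i\equiv y_i\pmod{\fp^nP}$. The
images of the $x_i-y_i$ lie in $Q$. Both $(\varphi^nx_i)$ and $(\varphi^ny_i)$
generate $Q$.

Over the algebraic closure, $\varphi$ is a bijective semilinear map on $Q$ and on
each of its submodules. Each submodule then has a basis of fixed vectors
\cite[Chapter~V, Theorem~13]{Jac}, and there are only finitely many fixed vectors.
So $Q$ has finitely many submodules. Consequently
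$\varphi^n(\sum c_ix_i)=\sum c_i^{p^n}\varphi^nx_i$ generates $Q$ for all $(c_i)$
in a non-empty Zariski open subset of $\F^r$, and the same holds for the $y_i$.
After applying one matrix of $\GL_r(\F)$ to both tuples, we may assume that each of
$\varphi^nx_2$ and $\varphi^ny_1$ generates $Q$. Add a $\Lambda$-multiple of $x_2$
to $x_1$ to achieve $x_1\equiv y_1\pmod{P_1}$. Then add multiples of the new $x_1$
to the other $x_i$ to achieve $x_i\equiv y_i\pmod{P_1}$.

(2) Let $x$ be a basis of $P$. Modulo $P_1\oplus\Lambda^r$, elementary
transformations and a permutation give
$(x,0)\to(x,y)\to(0,y)\to(y,0)$.
\end{proof}

\section{The non-linear terms of an isomorphism}\label{sec:terms}

In this section and the next, $L$ and $H$ are finite-dimensional metabelian Lie
algebras with $U(L)\cong U(H)$. By Lemma~\ref{lem:known} we may assume that
$U(L)=U(H)=U$ and $\omega(L)=\omega(H)=\omega$. Put
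\[
M=L',\qquad N=H',\qquad I=MU=NU,\qquad R=U/I .
\]
Let $\overline L$ and $\overline H$ be the images of $L$ and $H$ in $R$. Then $R$
is the symmetric algebra of either space. The comultiplication $\Delta$ and the
space $P$ always refer to $L$. Let $C$ be the image of $R$ in $\End(M)$, let $J$ be
the nilradical of $C$, and set $M_j=J^jM$. Let $P_0$ be the space of elements of
$P$ that act nilpotently on $M$.

If $p\neq2$, let $f\mapsto f^\pm$ be the automorphisms of $R$ that multiply
$\overline L$ by $\pm1/2$. They multiply all of $P$ by $\pm1/2$. Define
\[
\fa=\{f\in P_0R\mid f^+M=f^-M=0\},\qquad \cW=P_0P_0+P_0\fa .
\]
A non-empty product of elements of $P_0$ lies in $\fa$ as soon as it annihilates
$M$. The aim of this section is the following result.

\begin{proposition}\label{prop:terms}
If $p\neq2$, then $\overline H\subseteq P+\cW$.
\end{proposition}

The two lemmas below hold in every characteristic. We regard elements of $R$ as
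polynomial functions on $\overline L{}^*$. Thus $f(X+T)$ denotes the image of
$\Delta f$ in $C\otimes R$. Similarly, $X$, $Y$ and $T$ are the variables in the
three factors of $\cO=C\otimes C\otimes R$.

By the PBW theorem, multiplication identifies $I^n/I^{n+1}$ with
$S^n(M)\otimes R$, and also with $S^n(N)\otimes R$. On the bimodule
$\cM=I/I^2=M\otimes R$, an element $f\in R$ acts from the left as $f(X+T)$ and from
the right as $f(T)$. These operators generate $C\otimes R$, whose nilradical is
$J\otimes R$. Hence the sub-bimodules $\cM_j=M_j\otimes R$ depend only on the
algebra $U$. In particular $\cM_j=N_j\otimes R$, where the $N_j$ are defined in the
same way from $H$.

For $t\in\overline H$, set
\[
D_t=t(X+Y+T)-t(X+T)-t(Y+T)+t(T)\in\cO ,
\]
and let $\fD$ be the ideal of $\cO$ generated by all the $D_t$.

\begin{lemma}\label{lem:flips}
Let $t\in\overline H$.
\begin{enumerate}
\item $t(X+T)-t(X)-t(T)\in J\otimes R$.
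\item $D_t$ annihilates $(M/M_j)\otimes M_j\otimes R$ for every $j$.
\item If $x\in P$ and $\delta=x(X)-x(Y)$, then $\delta^2D_t\in\delta\fD^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\cM=N\otimes R$, the operator $w\mapsto tw-wt$ is $\ad t\otimes1$, so it is
algebraic over $\F$. On $M\otimes R$ the same operator is $t(X+T)-t(T)$. Now
$(C/J)\otimes R$ is a polynomial ring over a product of fields, and its algebraic
elements do not depend on $T$. Putting $T=0$ gives (1).

For the other parts, consider $\cM\otimes_R\cM=M\otimes M\otimes R$. The ring $R$
acts on it on the left, in the middle and on the right, by
\[
f_l=f(X+Y+T),\qquad f_m=f(Y+T),\qquad f_r=f(T).
\]
These operators generate $\cO$, which acts faithfully. So $\cO$, as an algebra of
operators, depends only on $U$. Let $\sigma$ interchange the two factors $M$. Let
$\tau$ interchange the two factors $N$ in the other description
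$N\otimes N\otimes R$ of the same space. The kernel of the multiplication
$\cM\otimes_R\cM\to I^2/I^3$ is the image of $1-\sigma$, and it is also the image of
$1-\tau$. Therefore
\begin{equation}\label{eq:flips}
1+\sigma-\tau-\sigma\tau=(1+\sigma)(1-\tau)=0 .
\end{equation}

Both involutions normalize $\cO$ and commute with all $f_l$ and $f_r$. For
$g\in\langle\sigma,\tau\rangle$ and $c\in\cO$, write $g(c)=gcg^{-1}$. We have
$\sigma(f_m)=f(X+T)$. In particular $\sigma(x_m)=x_l+x_r-x_m$ for $x\in\overline L$.
By symmetry, $\tau(t_m)=t_l+t_r-t_m$ for $t\in\overline H$. Hence
\begin{equation}\label{eq:D}
D_t=\tau(t_m)-\sigma(t_m).
\end{equation}

(2) Both $\sigma$ and $\tau$ interchange the $\cO$-submodules
$\cA=\cM\otimes_R\cM_j$ and $\cB=\cM_j\otimes_R\cM$. For $w\in\cA$, equation
\eqref{eq:flips} gives $w-\sigma\tau w=\tau w-\sigma w$. The left side lies in
$\cA$ and the right side in $\cB$. Thus $\sigma$ and $\tau$ induce the same map
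$\cA/(\cA\cap\cB)\to\cB/(\cA\cap\cB)$. Being involutions, they also induce the same
inverse map. By \eqref{eq:D}, $D_t$ annihilates
$\cA/(\cA\cap\cB)=(M/M_j)\otimes M_j\otimes R$.

(3) We argue as in Dedekind's proof of the independence of characters. Suppose that
$\sum c_hh=0$ with $c_h\in\cO$. Multiplying by $c\in\cO$ on the right and
subtracting $g(c)$ times the relation gives $\sum c_h(h(c)-g(c))h=0$, in which the
term of $g$ has disappeared. Apply this to \eqref{eq:flips} three times, with
$(g,c)=(1,x(Y))$, $(\tau,t_m)$ and $(\sigma\tau,x(Y))$. Only the term of $\sigma$
remains, and we obtain
\[
\delta\cdot D_t\cdot\bigl(x(X)-\sigma\tau(x(Y))\bigr)=0 .
\]
By \eqref{eq:D}, $\sigma(c)\equiv\tau(c)\pmod\fD$ holds for generators $c$ of
$\cO$, and hence for all $c$. Also $\sigma(\fD)=\fD$, since $D_t$ is symmetric in
$X$ and $Y$. So the last factor is congruent to $\delta$ modulo $\fD$, and (3)
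follows.
\end{proof}

Any two finite chains of subspaces have a common adapted basis. We may therefore
choose the basis $B$ of $P$ so that each of the subspaces
$\{x\in P\mid xM\subseteq M_j\}$ and $\{x\in P\mid xM_j=0\}$ is spanned by a subset
of $B$. For $e\in B$, put
\[
\alpha(e)=\sup\{j\mid eM\subseteq M_j\},\qquad \beta(e)=\sup\{j\mid eM_j\neq0\},
\]
with the values $+\infty$ and $-\infty$ if $eM=0$. For $e,e'\in B$ and $i\geq0$, the
definitions give
\begin{equation}\label{eq:rule}
ee'J^i\neq0\ \text{ in }C\quad\Longrightarrow\quad\alpha(e)+i\leq\beta(e').
\end{equation}
We call $e,e'\in B$, possibly equal, \emph{linked} if $ee'$ divides a monomial
occurring in some $t\in\overline H$. Equivalently, $\partial_e\partial_{e'}t\neq0$
for some $t\in\overline H$.

\begin{lemma}\label{lem:linked}
If $e$ and $e'$ are linked, then $e,e'\in P_0$ and $\beta(e')\leq\alpha(e)$. In
particular $ee'J=0$ in $C$.
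\end{lemma}

\begin{proof}
Let $t\in\overline H$. If $\xi$ is a reduced coefficient of $M/M_1$, then
$\partial_\xi t$ is constant by Lemma~\ref{lem:flips}(1), and so
$\partial_\xi\partial_{e'}t=0$. Lemma~\ref{lem:coeff} now gives
$\partial_e\partial_{e'}t=0$ whenever $\alpha(e)=0$. Thus linked elements map $M$
into $JM$, and they lie in $P_0$.

Lemma~\ref{lem:flips}(2) says that $\partial_\xi\partial_\eta t=0$ for all reduced
coefficients $\xi$ of $M/M_j$ and $\eta$ of $M_j$. By Lemma~\ref{lem:coeff},
$\partial_e\partial_{e'}t=0$ whenever $\alpha(e)<j\leq\beta(e')$ for some $j$. This
proves the inequality. The last assertion follows from \eqref{eq:rule}.
\end{proof}

\begin{proof}[The proof of Proposition~\ref{prop:terms}]
If $\F$ is finite, then the formation of $J$, $P$, $P_0$ and $\fa$ commutes with
passing to the algebraic closure. So we may assume that $\F$ is infinite.

Write $t\in\overline H$ as a combination of monomials; it has no constant term. The
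monomials of degree one lie in $P$. By Lemma~\ref{lem:linked}, all factors of the
other monomials lie in $P_0$, and the product of any three factors of one monomial
annihilates $M$. Hence the monomials of degree two, and those of degree at least
four, lie in $\cW$.

A monomial $e_1e_2e_3$ of $t$ lies in $\cW$ unless $e_1e_2$, $e_1e_3$ and $e_2e_3$
are all non-zero in $C$. In that case \eqref{eq:rule} and Lemma~\ref{lem:linked}
give $\alpha(e_i)=\beta(e_k)$ for all $i\neq k$. So all six numbers have a common
value $j\geq1$. Fix $j$, let $B_j$ be the finite set
$\{e\in B\mid\alpha(e)=\beta(e)=j\}$, and let $V\subseteq P_0$ be its span. Note
that
\begin{equation}\label{eq:V}
VM\subseteq M_j,\qquad VM_{j+1}=0,\qquad V^2J=0\ \text{ in }C.
\end{equation}
Let $f$ be the sum of the cubic terms of $t$ whose factors all lie in $B_j$. It
remains to prove that $f\in P+\cW$.

\smallskip
\noindent\emph{Step 1: $x(X)x(Y)D_t=0$ for $x\in V$.}
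We can expand
\begin{equation}\label{eq:expand}
D_t=\sum\mu(X)\nu(Y)g_{\mu\nu}(T),
\end{equation}
where $\mu$ and $\nu$ are non-constant monomials such that $\mu\nu$ divides a
monomial of $t$. Every factor of $\mu$ is linked to every factor of $\nu$. Suppose
that $x(X)D_sD_{s'}\neq0$ for some $s,s'\in\overline H$. Then there are linked pairs
$(e,e')$ and $(d,d')$ with $edJ\neq0$ and $e'd'\neq0$ in $C$. This gives
\[
\alpha(e)<\beta(d)\leq\alpha(d')\leq\beta(e')\leq\alpha(e),
\]
which is absurd. Thus $x(X)\fD^2=0$, and likewise $x(Y)\fD^2=0$.
Lemma~\ref{lem:flips}(3) yields $(x(X)-x(Y))^2D_t=0$. By \eqref{eq:V}, $x(X)^2$ and
$x(Y)^2$ annihilate every term of \eqref{eq:expand}. As $p\neq2$, the assertion
follows.

\smallskip
\noindent\emph{Step 2: for $x\in V$ we have}
\begin{equation}\label{eq:second}
\sum_{e,e'\in B_j}xe\otimes xe'\otimes\partial_e\partial_{e'}t=0\quad\text{in }\cO.
\end{equation}
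Suppose that a term of \eqref{eq:expand} has $x\mu\neq0$ and $x\nu\neq0$ in $C$. Let
$e$ divide $\mu$ and let $e'$ divide $\nu$. By \eqref{eq:V},
$\alpha(e)\leq j\leq\beta(e)$ and $\alpha(e')\leq j\leq\beta(e')$. Since $e$ and
$e'$ are linked, both lie in $B_j$. Then $xeJ=xe'J=0$, which forces $\mu=e$ and
$\nu=e'$. As $g_{ee'}=\partial_e\partial_{e'}t$, Step~1 gives \eqref{eq:second}.

\smallskip
\noindent\emph{Step 3: conclusion.}
Choose $q\in C^*$ such that the symmetric form $(x,y)\mapsto q(xy)$ on $V$ has the
largest possible rank, and let $K$ be its radical. A familiar argument on spaces of
matrices of bounded rank (compare \cite{Fla}) shows that $K^2=0$ in $C$. Indeed,
otherwise $q'(x^2)\neq0$ for some $x\in K$ and $q'\in C^*$. Let $V'$ be a complement
of $K$ in $V$. The Gram determinant of $q+cq'$ on $V'+\F x$ is a polynomial in $c$
with non-zero linear term. It is non-zero for some $c\in\F$, contrary to the choice
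of $q$.

For $\lambda\in V^*$ put $\partial_\lambda=\sum_{e\in B_j}\lambda(e)\partial_e$. The
functionals $y\mapsto q(xy)$, with $x\in V$, make up the annihilator
$K^\perp\subseteq V^*$. Applying $q\otimes q\otimes1$ to \eqref{eq:second} gives
$\partial_\lambda^2t=0$ for $\lambda\in K^\perp$. The terms of $\partial_\lambda^2t$
that lie in $V$ come precisely from $f$, so $\partial_\lambda^2f=0$. By polarization,
$\partial_\lambda\partial_{\lambda'}f=0$ for all $\lambda,\lambda'\in K^\perp$.

Regard $f$ as an element of $S^3(V)$, and rewrite it in a basis of $V$ that extends a
basis of $K$. Each of its terms then has at least two factors in $K$, or else $p=3$
and the term is a multiple of a cube. In $R$, terms of the first kind lie in
$VK^2\subseteq P_0\fa$, and terms of the second kind lie in $P$.
\end{proof}

\section{The proof of Theorem \ref{th:meta}}\label{sec:main}

We keep the notation of Section~\ref{sec:terms} and assume that $p\neq2$. The
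arguments of \cite{Whit,VSU} take place in the quotient $U/I\omega$, where $L$ acts
on $M$ from one side only. We use a quotient in which the action is shared equally
between the two sides.

Let $\mathcal K\subseteq\cM$ be the sub-bimodule spanned by the elements $xw+wx$
with $x\in\overline L$ and $w\in\cM$. Since $xw+wx=(x(X)+2x(T))w$, the quotient
$\widetilde M=\cM/\mathcal K$ is obtained from $M\otimes R$ by setting $T=-X/2$.
Therefore the natural map $M\to\widetilde M$ is bijective, and $f\in R$ acts on
$\widetilde M$ as $f^+$ from the left and as $f^-$ from the right. Put
\[
E=(U/I^2)/\mathcal K .
\]
Then $\widetilde M$ is an ideal of $E$ with square zero, and $E/\widetilde M=R$. Let
$Z\subseteq R$ be the image of the center of $E$. Let $P_1\subseteq P\cap Z$ be the
image of $Z(\widehat L)$. It is a $\Lambda$-submodule of finite codimension in $P$.

\begin{lemma}\label{lem:central}
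$\cW\subseteq Z$.
\end{lemma}

\begin{proof}
Suppose that $u,w\in E$ both anticommute with every element of $\widetilde M$. All
commutators lie in $\widetilde M$, so for $v\in E$ we have
\[
[uw+wu,v]=\bigl([u,v]w+w[u,v]\bigr)+\bigl(u[w,v]+[w,v]u\bigr)=0 .
\]
An element of $E$ whose image lies in $P$ or in $\fa$ anticommutes with
$\widetilde M$. Hence $2xf\in Z$ for $x\in P$ and $f\in P+\fa$.
\end{proof}

Let $t_1,\dots,t_r$ be a basis of $\overline H$. By Proposition~\ref{prop:terms},
there are $y_i\in P$ with $t_i-y_i\in\cW$.

\begin{lemma}\label{lem:generate}
If $p=0$, then the $y_i$ form a basis of $P$. If $p>0$, then they generate the
$\Lambda$-module $P$ modulo $P_1$.
\end{lemma}

\begin{proof}
We have $\cW\subseteq(P_0R)^2$. The first assertion follows by reducing modulo the
square of the augmentation ideal of $R$.

Let $p>0$ and put $Q=P_1+\sum\Lambda y_i$. The algebra $R/QR=u(P/Q)$ has dimension
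$p^{\dim P/Q}$. Let $\fn$ be the image of $P_0R$ in this algebra. If
$u\in\widehat L$ maps into $P_0$, then $\ad u$ is nilpotent on $L$, and so $u^{p^n}$
is central for large $n$. Hence $\fn$ is nilpotent. The augmentation ideal of $R/QR$
is generated by the images of the $t_i$, so it is contained in $\fn^2$. It also
contains $\fn$. It is therefore zero, and $Q=P$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:meta}]
By Lemma~\ref{lem:known}, $H$ is metabelian, so the above applies.

(1) We claim that the $y_i$ can be chosen so that
\begin{equation}\label{eq:basis}
\text{$y_1,\dots,y_r$ is a $\Lambda$-basis of $P$, and $t_i-y_i\in Z$ for all $i$.}
\end{equation}
If $r=1$, then $t_1$ generates the polynomial ring $R$ and $t_1(0)=0$. So $t_1$ spans
$\overline L$, and we take $y_1=t_1$. If $r\geq2$, the claim follows from
Lemmas~\ref{lem:central}, \ref{lem:generate} and~\ref{lem:lift}(1), because
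$P_1\subseteq Z$.

Choose $h_i\in H$ mapping to $t_i$ and $u_i\in\widehat L$ mapping to $y_i$. By
\eqref{eq:basis}, we can add an element of $M$ to $u_i$ so that $h_i-u_i$ becomes
central in $E$. Put $L_1=M+\langle u_1,\dots,u_r\rangle$. Define a linear map
$\theta:H\to L_1$ by $\theta(h_i)=u_i$, and on $N$ by the composition
$N\to\widetilde M\cong M$. For every $h\in H$, the element $\theta(h)-h$ is central in
$E$. Hence $[\theta(h),\theta(h')]$ and $\theta([h,h'])$ have the same image in $E$.
Both lie in $M$, which embeds in $E$, so $\theta$ is a Lie homomorphism.

The subspace $\theta(N)$ of $M$ is stable under the $\ad u_i$, that is, under the
$y_i$. The $y_i$ generate the algebra $R$, so $\theta(N)$ is an $R$-submodule of $M$.
Thus the image of $N$ in $\widetilde M$ is stable under right multiplication by $R$.
Since $\cM=NR$, we get $\theta(N)=M$. So $\theta$ is onto, and it is bijective
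because $\dim H=\dim L=\dim L_1$. Lemma~\ref{lem:subst} completes the proof.

(2) Let $z_1,\dots,z_r$ be a basis of $A$, and identify both $U(L\oplus A)$ and
$U(H\oplus A)$ with $U[z_1,\dots,z_r]$. This replaces $P$ by $P\oplus\Lambda^r$ and
$P_1$ by $P_1\oplus\Lambda^r$, and it enlarges $\cW$. By Lemmas~\ref{lem:central},
\ref{lem:generate} and~\ref{lem:lift}(2), condition \eqref{eq:basis} can be met for
the basis $t_1,\dots,t_r,z_1,\dots,z_r$. The rest of the proof of (1) applies
unchanged.
\end{proof}

\section{An example in characteristic two}\label{sec:example}

We construct a Lie algebra $L_0$ with a derivation that is inner in $U(L_0)$ but is
not induced by a primitive element. The algebra $L_0$ is a double extension in the
sense of Medina and Revoy \cite{MR}; see \cite{BB} for double extensions in
characteristic two. The derivation comes from a Casimir-type element that fails to be
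central.

\begin{proof}[The proof of Theorem~\ref{th:example}]
Let $p=2$, and let $W$ have basis $w_{ij}$ with $i,j\in\{0,1\}$. Define operators on
$W$ by
\[
e_1w_{0j}=w_{1j},\qquad f_1w_{1j}=w_{0j},\qquad
e_2w_{i0}=w_{i1},\qquad f_2w_{i1}=w_{i0},
\]
the remaining basis vectors being sent to zero, and let $h$ be the identity. These
five operators span a Heisenberg algebra $G$ with $[e_1,f_1]=[e_2,f_2]=h$. Let
$(\,,)$ be the bilinear form on $W$ for which the basis dual to $(w_{ij})$ is
$(w_{1-i,1-j})$. One checks on the five operators that $(xw,w)=0$ for all $x\in G$
and $w\in W$. In particular the form is alternating and $G$-invariant. Hence the
formula
\[
[w,w'](x)=(xw,w')\qquad(x\in G)
\]
defines an alternating $G$-equivariant map $W\times W\to G^*$. It makes
$W\oplus G^*$ a nilpotent Lie algebra in which $G^*$ is central. Put
$L_0=(W\oplus G^*)\rtimes G$. This is a solvable Lie algebra of dimension $14$. In
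terms of the dual basis of $G^*$,
\begin{gather*}
[w_{00},w_{01}]=e_1^*,\qquad [w_{10},w_{11}]=f_1^*,\qquad [w_{00},w_{11}]=h^*,\\
[w_{00},w_{10}]=e_2^*,\qquad [w_{01},w_{11}]=f_2^* .
\end{gather*}

In $U(L_0)$ set
\[
u=w_{00}w_{11}+w_{01}w_{10}+\sum_xx^*x,
\]
where $x$ runs over the basis of $G$. For $w\in W$, the commutator of $w$ with the
first two terms is $\sum_{i,j}[w,w_{ij}]w_{1-i,1-j}=\sum_xx^*\cdot(xw)$. Its
commutator with the last sum is the same. So $u$ commutes with $W$, and hence with
$G^*=[W,W]$. The sum $\sum x^*x$ commutes with $G$, and therefore
\begin{align*}
[e_1,u]&=w_{10}w_{11}+w_{11}w_{10}=f_1^*,& [e_2,u]&=2w_{01}w_{11}=0,\\
[f_1,u]&=w_{00}w_{01}+w_{01}w_{00}=e_1^*,& [f_2,u]&=2w_{00}w_{10}=0,
\end{align*}
and $[h,u]=0$. Thus $\ad u$ restricts to a derivation $D$ of $L_0$.

We claim that $D\notin\ad\widehat{L_0}$. For $S\in\End(L_0)$, let $\lambda(S)$ be the
coefficient of $f_1^*$ in $Se_1$ plus the coefficient of $f_2^*$ in $Se_2$. Then
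$\lambda(D)=1$. The space $\ad\widehat{L_0}$ is spanned by the operators
$(\ad b)^{2^j}$, where $b$ is a basis vector. Grade $L_0$ by placing $G$, $W$ and
$G^*$ in degrees $0$, $1$ and $2$. Only operators of degree two contribute to
$\lambda$, so there are two cases. If $\xi\in G^*$, then
$\lambda(\ad\xi)=2\xi(h)=0$. If $w$ is a basis vector of $W$, then
$\lambda((\ad w)^2)=\sum_i(f_iw,e_iw)=0$, because one of $e_iw$ and $f_iw$ vanishes.
This proves the claim.

Let $L=L_0\oplus\F$, and let $H=L_0\rtimes\F d$ with $d$ acting as $D$. Then $d-u$ is
central in $U(H)$, and $U(H)$ is the polynomial ring $U(L_0)[d-u]$. So
$U(H)\cong U(L)$. On the other hand, $\widehat L/Z(\widehat L)\cong\ad\widehat{L_0}$,
while the image of $\widehat H/Z(\widehat H)$ in $\End(L_0)$ contains both
$\ad\widehat{L_0}$ and $D$. These two quotients have different dimensions. Hence
$\widehat L\not\cong\widehat H$, and the Hopf algebras are not isomorphic.
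\end{proof}

\section{The proof of Theorem \ref{th:four}}\label{sec:four}

Clearly (2) implies (1). Claim~1 shows that (3) implies (2), and Claims~2--4 show
that (1) implies (3).

\medskip
\noindent\emph{Claim 1.} The enveloping algebras of the members of a family
$\mathcal F(C)$ or $\mathcal G(a)$ are isomorphic as Hopf algebras.

\begin{proof}[The proof of Claim 1]
We use Lemma~\ref{lem:subst}. A non-unit $x\in C$ satisfies $x^2\in\F x$. So if
$x^p\notin\F x$, then $x$ is a unit, and $L=(C\rtimes\F x)\oplus\F z$ has $L'=C$. The
elements $u_1=x$ and $u_2=z+x^p$ of $\widehat L$ commute, and they act on $C$ as a
basis of $C$. Hence $L_1\cong C\rtimes C$. For $L=S_{a,b}$ we have $y\in L'$. The
element $y^2$ commutes with $y$ and acts on $\langle v,w\rangle$ as the scalar $a$.
So $u_1=t+(b/a)y^2$ gives $L_1\cong S_{a,0}$.
\end{proof}

From now on, $L$ and $H$ are solvable of dimension at most four, with $U(L)=U(H)=U$
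and $\omega(L)=\omega(H)=\omega$. We put $I=L'U=H'U$.

\medskip
\noindent\emph{Claim 2.} If $L$ is metabelian and $(\dim L,\dim L')\neq(4,2)$, then
$L\cong H$.

\begin{proof}[The proof of Claim 2]
The abelian case is clear, and the case $\dim L/L'=1$ is Lemma~\ref{lem:known}(3).
Otherwise $\dim L'=1$. Then $L$ is the direct sum of an abelian algebra and either
the three-dimensional Heisenberg algebra or the two-dimensional non-abelian algebra.
The two possibilities are distinguished by nilpotency, so Lemma~\ref{lem:known}(1)
applies.
\end{proof}

\noindent\emph{Claim 3.} If $L$ is metabelian with $\dim L=4$ and $\dim L'=2$, then
$L\cong H$ or both are isomorphic to members of one family $\mathcal F(C)$.

\begin{proof}[The proof of Claim 3]
We use the notation of Section~\ref{sec:terms}. The $R$-modules $M$ and $N$ are both
isomorphic to $I/I\omega$. Let $A$ and $A'$ be the images of $\overline L$ and
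$\overline H$ in $C$. Each generates $C$ as a unital algebra, and $\dim C\leq2$.

We first check that the subspace $A\subseteq\End(M)$ determines $L$. If $x,y$ span a
complement of $M$, then $M=AM+\F[x,y]$, so $A\neq0$. Suppose that $A$ contains a
unit. We may let $x$ act invertibly and add an element of $M$ to $y$ so that
$[x,y]=0$. Then $L$ is the direct sum of $M\rtimes A$ and an abelian algebra. Suppose
instead that $A$ contains no unit. Then $A$ is spanned by an operator $x$ of rank
one, and we may let $y$ act trivially. Here $[x,y]\notin xM$, and replacing $y$ by
$cy+m$ turns $[x,y]$ into any prescribed vector outside $xM$. In both cases, $A=A'$
implies $L\cong H$.

Assume that $A\neq A'$. Then $\dim C=2$, and $M$ is a free $C$-module of rank one. If
$A$ contains no unit, then $A=\F x$ with $x^2\in\F x$. In this case $A$ is the image
of the augmentation ideal of $R$, so $0\neq A'\subseteq A$, a contradiction.

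Suppose next that $A=\F x$, where $x$ is a unit and $x^p=cx$ with $c\in\F^\times$.
The polynomial $T^p-cT$ is separable and $x$ is not a scalar. So $J=0$, and over the
algebraic closure $\overline L$ has two distinct weights $\mu$ and $n\mu$ on $M$, with
$n\in\F_p$. For $t\in\overline H$, Lemma~\ref{lem:flips}(1) gives
$t(\mu+T)=t(\mu)+t(T)$, whence $t(n\mu)=n\,t(\mu)$. Thus $t$ acts on $M$ as a
multiple of $x$. Again $A'\subseteq A$, a contradiction.

Therefore $A=C$, or $A=\F x$ with $x^p\notin\F x$. By symmetry the same holds for
$A'$, and the claim follows.
\end{proof}

\noindent\emph{Claim 4.} If $L$ is not metabelian, then $L\cong H$, or $p=2$ and both
are isomorphic to members of one family $\mathcal G(a)$.

\begin{proof}[The proof of Claim 4]
A derived subalgebra centralizes every one-dimensional ideal. It follows that a
two-dimensional derived subalgebra is abelian. Hence $\dim L'=3$ and $\dim L=4$, and
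$L/L''\cong H/H''$ by Lemma~\ref{lem:known}(3).

Suppose that $\dim L''=1$. Then $L'$ and $H'$ are Heisenberg algebras, and the
induced map $L'/L''\to H'/H''$ lifts to an isomorphism $L'\to H'$. So $L$ and $H$ are
extensions of $L'$ by two derivations that agree on $L'/L''$, and hence on $L''$.
Their difference is a map $L'/L''\to L''$, which is an inner derivation. Thus
$L\cong H$.

Suppose now that $V=L''$ has dimension two, so that $V$ is abelian. Write
$L'=V+\F y$. The operator $Y=\ad y|_V$ is invertible, and so we can choose $t\in L$
with $[t,y]=y$. Then $T=\ad t|_V$ satisfies $[T,Y]=Y$. Taking the trace of
$Y^{-1}TY-T=1$ gives $p=2$. Also $Y$ has trace zero and is not a scalar. Hence
$Y^2=a\in\F^\times$, and $V$ has a basis $v$, $w=Yv$. In this basis
$T-\operatorname{diag}(0,1)$ commutes with $Y$, so it equals $b+cY$ with $b,c\in\F$.
Replacing $t$ by $t-cy$ shows that $L\cong S_{a,b}$. In the same way
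$H\cong S_{a',b'}$, with a generator $y'$ in place of $y$.

Since $V=[y,V]$, we have $VU\subseteq I^n$ for all $n$. In the domain $U(L/V)$ the
image of $I$ is $yU(L/V)$, and its powers intersect in zero. Therefore
$VU=\bigcap I^n=H''U$. So $y$ and $y'$ generate the same right ideal of $U(L/V)$. The
units of this domain are scalars, and hence $y'\equiv cy\pmod{VU}$ with
$c\in\F^\times$. On the left module $VU/VU\omega$, the element $y^2$ acts as $a$ and
$y'^2$ acts as $a'$. Thus $a'=c^2a$, and rescaling gives $H\cong S_{a,b'}$.
\end{proof}

This completes the proof of Theorem~\ref{th:four}. Conjecture~6.2 of \cite{VSU}
concerns four-dimensional solvable Lie algebras $L$ and $H$ in positive
characteristic. It asserts that $U(L)\cong U(H)$ implies $L\cong H$ in each of the
following situations:
\begin{enumerate}
\item $\dim L'=\dim H'=2$, $Z(L)\neq0$ and $Z(H)=0$;
\item $p=2$ and neither algebra is metabelian;
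\item $\dim L'=\dim H'=2$ and both centers are non-zero.
\end{enumerate}

\begin{corollary}
Assertion {\rm(1)} fails over every field of positive characteristic. Assertion
{\rm(2)} holds if and only if the field is perfect. Assertion {\rm(3)} fails over
every infinite field of positive characteristic.
\end{corollary}

\begin{proof}
For (1), take $C=\F[\varepsilon]/(\varepsilon^2)$ and $x=1+\varepsilon$. The algebras
$(C\rtimes\F x)\oplus\F$ and $C\rtimes C$ lie in $\mathcal F(C)$, and only the first
has a non-zero center. For (3), take $C=\F\times\F$ and $x=(1,c)$ with
$c\notin\F_p$. The algebra $(C\rtimes\F x)\oplus\F$ determines the set
$\{c,c^{-1}\}$, so $\mathcal F(C)$ contains infinitely many isomorphism types with
non-zero center.

For (2), note that $t+cy\in S_{a,b}$ acts on $\langle v,w\rangle$ with trace $1$ and
determinant $b^2+b+ac^2$. If $\F$ is perfect, we can make the determinant zero and
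choose $v$ in the kernel, so $S_{a,b}\cong S_{a,0}$. If $b$ is not a square and
$a=1$, the determinant never vanishes. Then every element of $S_{1,b}$ that acts as
the identity on $L'/L''$ is invertible on $L''$, and so $S_{1,b}\not\cong S_{1,0}$.
\end{proof}

The proof of Theorem~\ref{th:meta}(1) divides by two in
Proposition~\ref{prop:terms} and in the construction of $E$. It needs an infinite
field only in Lemma~\ref{lem:lift}(1). Theorem~\ref{th:four} shows that neither
hypothesis is needed in dimension at most four, and the algebras of
Theorem~\ref{th:example} are not metabelian. We leave the following statement open.

\begin{conjecture}\label{conj}
Over an arbitrary field, two finite-dimensional metabelian Lie algebras whose
enveloping algebras are isomorphic as associative algebras have enveloping algebras
that are isomorphic as Hopf algebras.
\end{conjecture}

\end{document}
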